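# Stability boundaries of limit cycles in 3D systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seven codimension 1 bifurcations are known in which a stable limit cycle loses stability or disappears. We prove that in $\mathbb R^3$ this list is complete, provided that the limiting position of the cycle consists of equilibria, cycles and orbits connecting them. No bound is imposed on the number of these orbits, or on the period and length of the cycle. In particular, a stable cycle of unbounded length then ends in the blue sky catastrophe of Turaev and Shilnikov, and their sufficient conditions are also necessary, up to a borderline equality. We also show, without any assumption on the limiting position, that it has zero topological entropy.

## 1. Introduction

A basic question about a system
$$\dot z=X(z,\mu),\qquad z\in\mathbb R^3,\ \mu\in\mathbb R, \tag{1}$$
with $X$ of class $C^\infty$, is how a stable limit cycle can be lost. Call a family of cycles $\gamma_\mu$, $0<\mu\le\mu_0$, a *branch* if the cycles stay in a bounded region, and a point of $\gamma_\mu$ and the least period $T_\mu$ depend continuously on $\mu$. The *limit* of the branch is the compact set
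$$\Lambda=\bigcap_{\varepsilon>0}\overline{\bigcup_{0<\mu\le\varepsilon}\gamma_\mu},$$
which is invariant at $\mu=0$. A cycle is *stable* if both nontrivial multipliers lie inside the unit circle. If all $\gamma_\mu$ are stable and $\Lambda$ is not a hyperbolic cycle, then $\mu=0$ is a *stability boundary*.

The known boundaries of codimension 1 are:

- (i) the fold bifurcation of cycles;
- (ii) the flip (period-doubling) bifurcation;
- (iii) the Neimark–Sacker bifurcation;
- (iv) the Andronov–Hopf bifurcation;
- (v) a homoclinic loop to a hyperbolic equilibrium with negative saddle quantity;
- (vi) a homoclinic loop to a saddle-node equilibrium;
- (vii) the blue sky catastrophe.

Andronov and Leontovich showed that in the plane there are exactly four, namely (i), (iv), (v) and (vi) [1]. Shilnikov extended (v) and (vi) to higher dimensions [14]. Branches of unbounded length go back to Fuller [6], and Palis and Pugh asked whether they can occur generically [13]. Medvedev gave an example on the Klein bottle [11]. The generic mechanism (vii) for stable cycles was found by Turaev and Shilnikov [21], and an explicit example is given in [7].

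The problem of finding all main stability boundaries is discussed in [17, Ch. 14] and [18, 19]. We know of no completeness theorem beyond the plane that allows unbounded length. The available results start from a prescribed configuration of orbits and describe the cycles near it. In the converse problem the configuration is unknown, and the cycle may pass an unbounded number of times near infinitely many other cycles.

We obtain two results.

1. If every orbit of $\Lambda$ tends to an equilibrium or a cycle in both time directions, then a generic stability boundary of (1) is one of (i)–(vii).
2. For every branch of (1), the flow on $\Lambda$ has zero topological entropy.

Limits of zero entropy that violate the hypothesis of the first result are not classified here.

The proof compares the angles at which $\gamma_\mu$ enters and leaves a neighbourhood of a cycle in $\Lambda$. The number of turns in between can grow only if one of these angles grows. The same geometry is familiar from homoclinic snaking [3]. In three dimensions it is very restrictive, because $\gamma_\mu$ cannot cross a two-dimensional stable manifold.

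Section 2 states the assumptions and introduces the local maps. Sections 3 and 4 treat limits without and with a fold cycle. The classification is stated in Section 5, and the entropy theorem is proved in Section 6.

## 2. Cross-sections and local maps

### 2.1 Assumptions

An *element* is an equilibrium or a cycle of (1) at $\mu=0$. The stable set of a nondegenerate fold is a manifold whose boundary is the strong stable manifold $W^{ss}$. We call its interior and its boundary *strata*. The stable set of any other element considered below is a single stratum. Unstable strata are defined in the same way.

**(A.1)** Every orbit in $\Lambda$ tends to an element as $t\to+\infty$ and as $t\to-\infty$.

**(A.2)** At most one element in $\Lambda$ is nonhyperbolic. It is then a fold or Hopf equilibrium, or a fold, flip or Neimark–Sacker cycle, satisfying the usual nondegeneracy and transversality conditions [9]. In the last case the multipliers are not roots of unity.

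An orbit of $\Lambda$, other than an element, is *exceptional* if the unstable and stable strata containing it are not transverse.

**(A.3)** There is at most one exceptional orbit, and there is none if $\Lambda$ contains a nonhyperbolic element. Its two strata are not both one-dimensional.

**(A.4)** If the exceptional orbit is homoclinic to an equilibrium, then the eigenvalues are simple, the saddle quantity is nonzero, there is no orbit or inclination flip, and the splitting function $s(\mu)$ has $s'(0)\ne0$.

The saddle quantity is the sum of the real parts of the leading stable and unstable eigenvalues. Conditions (A.2)–(A.4) are the standard properties of generic one-parameter families [20]. Condition (A.1) holds, for example, if the limit set of (1) at $\mu=0$ consists of finitely many elements. It concerns only $\Lambda$, so it allows chaos arbitrarily close to $\Lambda$.

The assumptions are invariant under time reversal. To use this, in Sections 2–4 we let the cycles $\gamma_\mu$ be either all stable or all stable in reversed time. In particular, none of them is a saddle.

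### 2.2 Reduction to unbounded periods

Suppose that $T_{\mu_n}$ is bounded for some $\mu_n\to0$. A subsequence of $\gamma_{\mu_n}$ converges to an element $\sigma$. By (A.2) and local bifurcation theory, $\sigma$ is a cycle or a Hopf point, and the nearby cycles of bounded period form finitely many branches tending to $\sigma$. A hyperbolic cycle has a unique continuation, so $\gamma_\mu$ is one of these branches. Thus $\Lambda=\sigma$, and either $\sigma$ is a hyperbolic cycle or we have one of (i)–(iv).

From now on $T_\mu\to\infty$. We record two facts.

First, *if a compact set is asymptotically stable at $\mu=0$, in either time direction, and meets $\Lambda$, then it contains $\Lambda$.* Such a set has arbitrarily small trapping neighbourhoods. For small $\mu$ no cycle meets the boundary of a given one, so the branch cannot leave it.

Second, *$\Lambda$ is not an element.* Near a cycle, $\gamma_\mu$ would make a constant number of turns. Near an equilibrium allowed by (A.2), all cycles have bounded periods.

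Hence no element in $\Lambda$ is an attractor or a repeller, which excludes Neimark–Sacker cycles. The cycles lying entirely near any of the remaining elements have bounded periods. So $\gamma_\mu$ leaves a fixed neighbourhood of such an element, and $\Lambda$ contains both an orbit entering it and an orbit leaving it.

### 2.3 Passages near a cycle

A cycle in $\Lambda$ is now a topological saddle (hyperbolic or flip) or a fold cycle $L$. In the latter case we reverse time, if necessary, so that the second multiplier of $L$ lies in $(0,1)$.

In normal form coordinates take the solid torus
$$B=\{|x|\le d,\ |y|\le d,\ \theta\in\mathbb R/\mathbb Z\}$$
around the cycle. For negative multipliers, $(x,y)$ is defined up to a common sign. At $\mu=0$ the surfaces $x=0$ and $y=0$ are invariant, $\dot\theta>0$, and $y\dot y<0$ for $y\ne0$. For $x\neq0$ we have $x\dot x>0$ near a saddle and $\dot x>0$ near $L$.

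The *stable circles* are the components of $\{x=0,\ |y|=d\}$. The *unstable circles* of a saddle are the components of $\{|x|=d,\ y=0\}$. The fold has one unstable circle, $C_L=\{x=d,\ y=0\}$.

A *passage* is a connected component of $\gamma_\mu\cap B$. Its *depth* $N$ is the increment of $\theta$ along it. The flow is transverse to all faces of $B$ for small $\mu$, so entry and exit points depend continuously on the orbit. A passage therefore has a unique continuation in $\mu$ as long as its depth stays bounded away from zero. Along this continuation we choose continuous real values of the entry and exit angles, with
$$N=\theta^{\rm out}-\theta^{\rm in}. \tag{2}$$

Since the cycle lies in $\Lambda$, there are passages with $\mu\to0$ and $N\to\infty$. By compactness, their exit points approach the unstable circles. Their entry points approach the stable circles for a saddle, and the set $\{x\le0\}$ for $L$.

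### 2.4 The map near a fold cycle

Let $D$ be the open set of points whose forward orbits at $\mu=0$ enter $B\cap\{x<0\}$. Then $W^s(L)=D\cup W^{ss}(L)$. We use the following known description; see [17, Ch. 12], [21] and [12].

*If $L$ splits into two cycles for $\mu>0$, then any compact subset of $D$ is attracted to the stable one for small $\mu$. If $L$ disappears, the orbit of $z\in D$ enters $B$ near its last entry point at $\mu=0$, and leaves at a point $E_\mu(z)$ of the face $x=d$. The coordinates $(\theta,y)$ can be chosen so that*
$$E_\mu(z)=\big(\omega(\mu)+\Phi(z),\ 0\big)+o(1),\qquad\mu\to0, \tag{3}$$
*in $C^1$ on compact subsets of $D$. Here $\omega$ is continuous and tends to $+\infty$. The function $\Phi:D\to\mathbb R/\mathbb Z$ is a $C^1$ first integral at $\mu=0$, homotopic to $\theta$ on $B\cap\{x<0\}$.*

## 3. Analysis of limits without a fold cycle

### 3.1 Swept circles

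This subsection applies whether or not $\Lambda$ contains a fold cycle.

A *path* is a continuous map $\mu\mapsto z(\mu)\in\gamma_\mu\cap\partial B$ defined on an interval. A stable or unstable circle $C$ is *swept* if, for every neighbourhood $V$ of $C$ and all $\varepsilon,R>0$, some path in $V$ with $\mu\le\varepsilon$ changes its angle by at least $R$.

Such paths pass close to every point of $C$, so a swept circle lies in $\Lambda$. Suppose that it is an unstable circle. By (A.1), each of its points belongs to a stable stratum. There are countably many strata, because each element is isolated among those of bounded period. A stratum of dimension at most 2 is a countable union of compact pieces, and each non-exceptional intersection of $C$ with such a piece is isolated. These strata therefore cover only countably many points of $C$. Hence $C$ meets a three-dimensional stable stratum. The argument for stable circles is symmetric.

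Now take passages near a saddle with $\mu_n\to0$ and depths $N_n\to\infty$, entering near a circle $C^s$ and leaving near a circle $C^u$. Suppose that neither circle is swept, and fix corresponding small neighbourhoods and numbers $\varepsilon,R$.

Choose $K$ large and $\varepsilon$ small, and continue the $n$-th passage towards $\mu=\varepsilon$. While its depth is at least $K$, its endpoints stay in these neighbourhoods, so by (2) its depth changes by less than $2R$. For large $n$ it therefore reaches $\mu=\varepsilon$ with depth at least $N_n-2R$. This is impossible on the fixed cycle $\gamma_\varepsilon$. We have proved the following.

**Lemma 3.1.** *(a) A swept unstable circle meets a three-dimensional stable stratum of an element in $\Lambda$. The same holds with stable and unstable interchanged.*

*(b) If passages of unbounded depth near a saddle cycle enter near $C^s$ and leave near $C^u$, then one of these circles is swept.*

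### 3.2 Reduction to a homoclinic loop

Assume that $\Lambda$ contains no fold cycle. A three-dimensional stratum can then belong only to a fold equilibrium $O$. If there is one, we may take it to be stable. The unstable separatrix $\Gamma$ of $O$ lies in $\Lambda$ and is not exceptional, so it returns to $O$ through this stratum. The set $O\cup\Gamma$ is asymptotically stable, hence equal to $\Lambda$. The cycle born from it is stable [14]. This is case (vi).

Otherwise all strata have dimension at most 2. By Lemma 3.1, $\Lambda$ contains no cycles. Moreover, every orbit of $\Lambda$ in a one-dimensional stratum is exceptional. Each hyperbolic or Hopf equilibrium in $\Lambda$ provides such an orbit. By (A.3), $\Lambda$ contains exactly one equilibrium $O$, and there are two possibilities.

*The point $O$ is a fold with nonzero eigenvalues of opposite signs.* Its strong stable and strong unstable separatrices do not belong to $\Lambda$. Thus $\Lambda\setminus O$ consists of transverse homoclinic orbits in the interior strata.

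There are finitely many of them. Otherwise their first exit points from a neighbourhood of $O$ would accumulate at the exit point of one such orbit. By transversality, the accumulating orbits would follow it back to $O$ but miss the local stable manifold. The topological normal form $\dot w=w^2$, $\dot v=-v$, $\dot u=u$ shows that they would then leave along a strong unstable separatrix, which would belong to $\Lambda$.

By Shilnikov's theorem [16], all cycles near such a finite union of transverse loops are saddles for small $\mu$. So this possibility does not occur.

*The point $O$ is hyperbolic.* Every homoclinic orbit to $O$ is exceptional, so $\Lambda=O\cup\Gamma$ for a single loop $\Gamma$. Choose the time direction so that $\dim W^u(O)=1$.

If the saddle quantity is negative, there is at most one cycle near the loop, and it is stable. If it is positive and the eigenvalues are real, there is at most one cycle, and it is a saddle. Under (A.4) these are Shilnikov's theorems [14, 15]; see also [9, Ch. 6]. The first case is (v), and the second is excluded.

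### 3.3 The saddle-focus with positive saddle quantity

Take a small cross-section through a point of $\Gamma\cap W^s_{\rm loc}(O)$. Let $u$ be a coordinate on it that vanishes on the local stable manifold and is positive on the returning side. The return map has the standard form [17, Ch. 13]
$$\bar u=s(\mu)+u^{\nu}\big[c\cos(\beta\ln u+\varphi)+o(1)\big],\qquad c>0 .$$
Here $\nu$ and $\beta$ are continuous in $\mu$, with $0<\nu(0)<1$ and $\beta(0)>0$. The remainder tends to zero as $\mu\to0$ and the point approaches $\Gamma$.

Since $\Lambda=O\cup\Gamma$, the cycle $\gamma_\mu$ meets the section in a constant number of points. Let $u(\mu)$ be the largest of their coordinates. It is positive, continuous and tends to zero. For the corresponding point, $0<\bar u\le u=o(u^\nu)$, and hence
$$s(\mu)=-u^\nu\big[c\cos(\beta\ln u+\varphi)+o(1)\big].$$
Thus $s$ changes sign infinitely often as $\mu\to0$, contrary to (A.4).

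### 3.4 Summarizing lemma

**Lemma 3.2.** *Let the branch be stable, let $T_\mu\to\infty$, and assume (A.1)–(A.4). If $\Lambda$ contains no fold cycle, then the boundary is of type (v) or (vi).*

In both surviving cases the cycle is stable in the chosen time direction, so time was not reversed.

## 4. Analysis of limits with a fold cycle

Let $L\subset\Lambda$ be a fold cycle, with solid torus $B$. All other elements in $\Lambda$ are hyperbolic, there are no exceptional orbits, and $D$ is the only three-dimensional stratum. Consequently:

- no stable circle, of $L$ or of a saddle, is swept;
- every one-dimensional unstable separatrix in $\Lambda$ lies in $D$.

### 4.1 The case when the whole unstable manifold returns

Suppose that $C_L\subset D$. For small $\delta$ the annulus $S=\{x=d,\ |y|\le\delta\}$ lies in $D$. Deep passages end in $S$, so $L$ disappears for $\mu>0$. For small $\delta$ and $\mu$, the first return map of $S$ is
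$$E_\mu(\theta,y)=\big(\omega(\mu)+F_\mu(\theta,y),\ G_\mu(\theta,y)\big), \tag{4}$$
where $F_\mu\to\Phi|_S$ and $G_\mu\to0$ in $C^1$. Its image lies in the interior of $S$. Therefore $\gamma_\mu\cap S$ is a periodic orbit $z_i=(\theta_i,y_i)$, $i\in\mathbb Z/k$, whose least period $k$ does not depend on $\mu$.

As in [21], let $m$ be the degree of the circle map $f=\Phi|_{C_L}$.

*The degree is zero.* The orbit segments from $C_L$ to their last entry into $B$ form a compact subset of $D$. This set misses the slab $B\cap\{|x|\le d'\}$ for small $d'$. The flow thus carries $C_L$ to an embedded circle $C'$ in the annulus $x=-d'$, with winding number $m$. Hence $|m|\le1$.

If $m=-1$, take the part of $W^u(L)$ between the circle $\{x=d',\ y=0\}$ and $C'$. Join its ends inside the slab by the trace of an isotopy of essential circles. The result is an embedded Klein bottle, which does not exist in $\mathbb R^3$.

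If $m=1$, continuous real values of the angles satisfy $\theta_{i+1}=\omega+F_\mu(z_i)+n_i$ with constant integers $n_i$. Since $F_\mu-\theta$ is bounded, summing over $i$ shows that $\omega$ is bounded. This is false, so $m=0$.

*The period is one.* We can now take $F_\mu$ real-valued and lift (4) and its periodic orbit to the strip $\mathbb R\times[-\delta,\delta]$, so that
$$\theta_{i+1}=\omega+F_\mu(z_i).$$
Each $\theta_i$ tends continuously to $+\infty$.

Suppose that there are two indices $i\ne j$, and put $\Delta=\max_l|z_{i+l}-z_{j+l}|>0$. The lifted maps have a common Lipschitz constant $\ell\ge1$, so each of these distances is at least $\ell^{-k}\Delta$. By (4), the $y$-differences are $o(\Delta)$. Hence, for small $\mu$,
$$|F_\mu(z_j)-F_\mu(z_i)|=|\theta_{j+1}-\theta_{i+1}|\ge\tfrac12\ell^{-k}\Delta. \tag{5}$$
This difference has a constant sign, say $F_\mu(z_j)>F_\mu(z_i)$.

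Choose $\mu_n\to0$ at which $\theta_i$ is a point of global maximum of $f$. Along this sequence the left side of (5) tends to zero, so $\Delta\to0$. Since $f'$ vanishes at the maximum and $y_j-y_i=o(\Delta)$, the left side is in fact $o(\Delta)$. This contradicts (5). Thus $k=1$.

*The multipliers.* The multipliers of the fixed point $(\theta,y)$ are $f'(\theta)+o(1)$ and $o(1)$. So the branch is stable in the chosen time direction. As $\theta$ runs around the circle infinitely often, we get $\max|f'|\le1$. Since also $y\to0$, we get $\Lambda=W^u(L)$.

### 4.2 Barriers

In the rest of the section we assume that $C_L\not\subset D$ and derive a contradiction.

A point of an unstable circle is a *barrier* if it does not belong to $\Lambda\cap W^s(L)$. If an arc of the circle has a barrier in its interior, then no path with small $\mu$ runs close to this arc from one end to the other.

This is clear for a barrier outside $\Lambda$. At any other barrier, the circle crosses transversally the two-dimensional stable manifold of a hyperbolic element. This manifold persists and cuts a thin rectangle around the arc in two. It does not meet $\gamma_\mu$, because $T_\mu\to\infty$.

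Next, let $p\in\Lambda\cap W^{ss}(L)$ be a point of an unstable circle. By transversality, a short arc $J$ on one side of $p$ is carried by the flow at $\mu=0$ to an arc that enters $B$ at $x>0$ and ends on $x=0$. Along this arc the entry angle is bounded and the depth tends to infinity. The exit points therefore form a spiral converging to $C_L$.

The spiral accumulates at every point of $C_L$ and meets every surface that crosses $C_L$ transversally. This has two consequences.

1. *The circle $C_L$ has a barrier.* Otherwise $C_L\setminus D$ is a nonempty compact subset of $\Lambda\cap W^{ss}(L)$. It is countable by transversality. By the spiral argument it has no isolated points, which is impossible.
2. *Every point of an unstable circle outside $D$ is a barrier or a limit of barriers.* If it is not a barrier, it is a point $p$ as above. Near a barrier of $C_L$, the spiral either has points outside $\Lambda$ or meets the stable manifold of a hyperbolic element. So $J$ contains a barrier, however short it is.

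It follows that $C_L$ is not swept, and that every swept unstable circle lies in $D$.

### 4.3 Counting deep passages

Neither $C_L$ nor the stable circles of $L$ are swept. Hence there are $\eta,\varepsilon,R>0$ such that the angle changes by less than $R$ along every path with $\mu\le\varepsilon$ that stays in
$$V^u=\{x=d,\ |y|<\eta\}\qquad\text{or}\qquad V^s=\{|x|<\eta,\ |y|=d\}.$$

Call a passage *full* if it enters at $x\le-\eta$. Let $h(\mu)$ be the infimum of the depths of full passages at parameter values in $(0,\mu]$. This function is nonincreasing, and $h(\mu)\to\infty$ as $\mu\to0$.

Choose $K$, and decrease $\varepsilon$, so that each passage of depth at least $K$ leaves in $V^u$, and either is full or enters in $V^s$. Decrease $\varepsilon$ again so that $h(\varepsilon)>K+2R$.

Take a passage of depth $N_1>K+2R$ at $\mu_1<\varepsilon$, and continue it to larger $\mu$. While its depth is at least $K$, we have
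$$N(\mu)\ge\min\{N_1,h(\mu)\}-2R. \tag{6}$$
To see this, go back to the last parameter value at which the passage was full, or to $\mu_1$ if there is none. After that value both endpoints stay in $V^s\cup V^u$, and (2) applies.

The right side of (6) exceeds $K$, so the continuation reaches $\mu=\varepsilon$. Thus every passage deeper than $K+2R$ is a continuation of one of the finitely many passages of $\gamma_\varepsilon$ deeper than $K$.

A continuation with unbounded depth is defined on all of $(0,\varepsilon]$, and by (6) its depth tends to infinity. There is at least one, since $L\subset\Lambda$. Denote these continuations by $P_j(\mu)$, $j\in\mathbb Z/k$, in their cyclic order along $\gamma_\mu$. All other passages have uniformly bounded depth.

The exit points of $P_j$ stay in $V^u$. Hence, by (2),
$$\theta_j^{\rm out}(\mu)\ \text{is bounded},\qquad\theta_j^{\rm in}(\mu)\to-\infty. \tag{7}$$

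### 4.4 Asymptotics of the exit points

Fix $j$, and let $z(\mu)$ be the exit point of $P_j$, lifted to the universal cover of the face $x=d$. By (7), its limit points form a compact interval $I$ in the lift of $C_L$. They belong to $\Lambda$. The interior of $I$ contains no barrier, so by Section 4.2 it lies in $D$.

For $p\in I$, take a small box $U_p$ around $(p,0)$ in the space of pairs $(z,\mu)$, $\mu\ge0$. We define a subset $U_p^*$ and a continuous map $e_p:U_p^*\to\partial B$ by following orbits.

*If $p\in W^s(L)$,* put $U_p^*=U_p$. Let $e_p$ be the entry point near the last entry of the orbit of $p$ into $B$.

Otherwise the stable manifold of a hyperbolic element cuts $U_p$ into two simply connected halves, and the curve $(z(\mu),\mu)$ avoids the cut. Let $U_p^*$ consist of the halves in which the curve accumulates at $(p,0)$. Shrink $U_p$ so that the curve meets it only in $U_p^*$.

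*If the element is an equilibrium,* the orbits from such a half follow one of its unstable separatrices. This separatrix lies in $\Lambda$, hence in $D$. Let $e_p$ be the entry point near its last entry into $B$.

*If the element is a saddle cycle $Q$,* the orbits from such a half make a deep passage near $Q$ and leave near one of its unstable circles $C$. By Lemma 3.1(b), $C$ is swept, so $C\subset D$. Let $e_p$ be the entry point obtained by following the orbits from $C$ to their last entry into $B$.

In all cases, the orbit stays at a distance from $L$ until it reaches $e_p$. The passage starting there is as deep as we wish if $U_p$ is small. Therefore $e_p(z(\mu),\mu)$ is the entry point of $P_{j+1}$.

The angle of $e_p$ has a continuous real lift $a_p$ on $U_p^*$. In the first two cases $a_p$ is bounded.

Suppose that $I=[p_-,p_+]$ with $p_-<p_+$. Choose interior points $q_-<q_+$ so close to the ends that $(q_\pm,0)\in U_{p_\pm}^*$. Since $[q_-,q_+]\subset D$, the first construction gives a bounded lift $a_0$ on a thin box around this whole segment.

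The differences $a_{p_\pm}-a_0$ are continuous at $(q_\pm,0)$ and take integer values on the curve. After adding integers to $a_{p_\pm}$, they vanish on the curve near these points. For small $\mu$, evaluate $a_{p_-}$, $a_0$ or $a_{p_+}$ at $(z(\mu),\mu)$, according to whether the angle of $z(\mu)$ is below $q_-$, between $q_-$ and $q_+$, or above $q_+$.

This gives a continuous lift of the entry angle of $P_{j+1}$, which differs from $\theta_{j+1}^{\rm in}$ by a constant. It is bounded along a sequence $\mu_n\to0$ for which the angle of $z(\mu_n)$ equals $q_-$. This contradicts (7).

Hence $I$ is a single point $p_j$. By (7), $a_{p_j}$ is unbounded. So $p_j\in W^s(Q_j)$ for a saddle cycle $Q_j$. Between $P_j$ and $P_{j+1}$, the cycle $\gamma_\mu$ passes near $Q_j$ with depth tending to infinity. The exit point $w_j(\mu)$ of this passage approaches an unstable circle $C_j\subset D$.

### 4.5 The multipliers

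The cycle passes from a neighbourhood of $C_j$ through $B$, so $L$ disappears and (3) applies. It gives
$$\Phi(w_j(\mu))+\omega(\mu)\to\theta(p_{j+1})\pmod 1 .$$
By Sard's theorem, there is $\omega_*$ such that $\theta(p_{j+1})-\omega_*$ is a regular value of $\Phi|_{C_j}$ for every $j$. Choose $\mu_n\to0$ with $\omega(\mu_n)=\omega_*$ modulo 1, and such that each $w_j(\mu_n)$ converges to a point $w_j^*\in C_j$. Then $d\Phi$ does not vanish on the tangent to $C_j$ at $w_j^*$.

The monodromy matrix $M$ of $\gamma_{\mu_n}$ is the cyclic product of the matrices $M_j'M_j$, defined as follows.

- $M_j$ is the derivative of the flow map from the exit of $P_j$ to $w_j$. Since $Q_j$ is a hyperbolic saddle, its larger singular value $\rho_j$ tends to infinity and its smaller one to zero. By the inclination lemma, along a subsequence $M_j/\rho_j$ tends to a rank one map, with kernel tangent to $W^s(Q_j)$ and image tangent to $C_j$.
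- $M_j'$ is the derivative of the flow map from $w_j$ to the exit of $P_{j+1}$. By (3), it tends to a rank one map, with kernel $\ker d\Phi$ and image tangent to $C_L$.

Each limiting image is transverse to the next kernel, by the choice of $\omega_*$ and by (A.3). With $\rho=\prod_j\rho_j$, we obtain
$$\operatorname{tr}M=\rho\,(b+o(1)),\quad b\neq0,\qquad\det M=o(\rho).$$
One multiplier tends to infinity and the other to zero. So $\gamma_{\mu_n}$ is a saddle, which is the required contradiction.

### 4.6 Summarizing lemma

**Lemma 4.1.** *Let the branch be stable, let $T_\mu\to\infty$, and assume (A.1)–(A.4). If $\Lambda$ contains a fold cycle $L$, then its second multiplier lies in $(0,1)$, and*
$$\Lambda=W^u(L),\qquad W^u(L)\setminus L\subset D,\qquad\deg f=0,\qquad\max|f'|\le1 .$$
*For small $\mu$, the cycle $\gamma_\mu$ corresponds to a fixed point of (4).*

## 5. Classification of the stability boundaries

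Section 2.2 and Lemmas 3.2 and 4.1 cover all cases and prove the main result.

**Theorem 5.1.** *Let $\gamma_\mu$ be a branch of stable cycles of the smooth system (1) in $\mathbb R^3$. Suppose that its limit $\Lambda$ is not a hyperbolic cycle and satisfies (A.1)–(A.4). Then exactly one of the following holds.*

- *(i)–(iii) $\Lambda$ is a fold, flip or Neimark–Sacker cycle.*
- *(iv) $\Lambda$ is a Hopf equilibrium.*
- *(v) $\Lambda$ is a single homoclinic loop to a hyperbolic equilibrium with a one-dimensional unstable manifold and negative saddle quantity.*
- *(vi) $\Lambda$ is a single homoclinic loop to a fold equilibrium with two stable eigenvalues. The loop returns outside the strong stable manifold.*
- *(vii) $\Lambda$ is the unstable manifold of a fold cycle $L$ with second multiplier in $(0,1)$. All orbits of $W^u(L)\setminus L$ return to $L$ outside $W^{ss}(L)$. The circle map $f=\Phi|_{C_L}$ has degree zero and satisfies $\max|f'|\le1$. The cycle $\gamma_\mu$ makes one global excursion.*

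All seven cases are known to occur. In particular, the configuration in (vii) with $\max|f'|<1$ produces a stable branch [21]. The length of $\gamma_\mu$ is bounded in cases (i)–(vi). Thus, under our assumptions, the conditions of Turaev and Shilnikov characterize the stable branches of unbounded length, apart from the borderline case $\max|f'|=1$.

## 6. Entropy of the limit

We now drop (A.1)–(A.4), as well as the stability of the branch.

Suppose that the flow on $\Lambda$ has positive topological entropy. By the variational principle and Ruelle's inequality in both time directions, $\Lambda$ carries an ergodic measure $\mathsf m$ of positive entropy, with one positive and one negative Lyapunov exponent. We use two known facts, which allow equilibria in the support of $\mathsf m$.

1. There is a hyperbolic cycle $Q$ such that, for $\mathsf m$-almost every $z$, the manifold $W^s(z)$ has a transverse intersection with $W^u(Q)$, and $W^u(z)$ has one with $W^s(Q)$. This version of Katok's theorem [8] is [5, Theorem 2.23].
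2. There are a cross-section and a compact set $Z\subset\Lambda$ in it, of positive transverse measure, on which the local stable and unstable curves have uniform size, are transverse, and vary continuously in $C^1$. Near $Z$, two curves of the same kind coincide or are disjoint. By fact 1 and the inclination lemma, $Z$ can be chosen so that these curves are $C^1$ limits of arcs of $W^s(Q)$ and $W^u(Q)$, respectively. This is standard Pesin theory; see [2], and [10] for flows with equilibria.

Each of these curves has zero transverse measure. Otherwise a recurrent point would return to its own stable or unstable curve, and $\mathsf m$ would be carried by a cycle.

Taking $Z$ of small diameter, we can therefore find a recurrent nonperiodic point $z\in Z$ that lies strictly between two stable curves and strictly between two unstable curves. Replace these four curves by nearby arcs of $W^s(Q)$ and $W^u(Q)$. They bound a quadrilateral $\Pi$ with $z$ in its interior. Such quadrilaterals are used for surface diffeomorphisms in [4].

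For $0\le\mu\le\varepsilon$, the cycle $Q$ and the quadrilateral have continuations $Q_\mu$ and $\Pi_\mu$. If $\gamma_\mu$ met $\partial\Pi_\mu$, it would equal $Q_\mu$. By uniqueness of continuation we would then have $\Lambda=Q$, which has zero entropy. Hence the number of points in $\gamma_\mu\cap\Pi_\mu$ is constant on $(0,\varepsilon]$.

However, the orbit of $z$ meets the interior of $\Pi$ in infinitely many distinct points. Since $z\in\Lambda$, the cycles $\gamma_\mu$ follow arbitrarily long segments of this orbit. The number of points in $\gamma_\mu\cap\Pi_\mu$ is therefore unbounded. This contradiction proves the second result.

**Theorem 6.1.** *For every branch of cycles of the smooth system (1) in $\mathbb R^3$, the flow on the limit $\Lambda$ has zero topological entropy.*

## 7. Discussion

We have shown that the seven known stability boundaries are the only generic ones in $\mathbb R^3$ whose limit consists of equilibria, cycles and connecting orbits. Within this class, homoclinic tangencies, contours joining an equilibrium to a cycle, and chaotic saddle-focus loops produce no further boundary. Stable cycles may accumulate on such configurations, but no single stable branch has one of them as its limit. The same holds for a fold cycle whose unstable manifold returns only in part.

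We have not proved that (A.1) holds in a generic family. By Theorems 5.1 and 6.1, an eighth generic boundary in $\mathbb R^3$ would have a limit of zero entropy, containing an orbit whose $\alpha$- or $\omega$-limit set is neither an equilibrium nor a cycle. Whether this can happen remains open, and seems related to smooth closing and connecting problems.

The dimension enters through the barriers of Section 4.2, the restriction on the degree in Section 4.1, and the quadrilateral of Section 6. These arguments do not extend to $\mathbb R^n$ with $n\ge4$.
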